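\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\GSet}{\mathrm{GSet}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\PSh}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
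\newcommand{\el}{{\textstyle\int}}

\begin{document}
\title{Coherators are test categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Grothendieck coherator is a strict test category, and that
so is the theory of every contractible globular operad. The proof passes from a
theory to its theory of pointed operations, which acts on the homs of each
model, and argues by induction up the tower of iterated homs. We show that the
resulting classifying space of a weak $\omega$-groupoid has the expected
homotopy groups.
\end{abstract}
\maketitle

\section{Introduction}
Grothendieck's \emph{Pursuing Stacks}~\cite{Gro} contains two proposals for
describing homotopy types algebraically. The first is by weak
$\omega$-groupoids. These are the presheaves, subject to an exactness condition,
on a small category called a \emph{coherator}, whose objects are pasting
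diagrams and whose morphisms are composition and coherence
operations~\cite{Mal10}. The second is by arbitrary presheaves on a \emph{test
category}: a small category $C$ for which, as for the simplex category, the
assignment of the category of elements $C/F$ to a presheaf $F$ induces an
equivalence with the homotopy theory of spaces~\cite{Mal05,Cis06}. A test
category is \emph{strict} if this assignment respects finite products up to
homotopy.

The two proposals meet in the conjecture that every coherator is a test
category. The question goes back to~\cite{Gro}, and it motivates Ara's
paper~\cite{Ara12}. It can equally be asked of the category $\Theta_P$ which
Berger~\cite{Ber02} attaches to a contractible globular operad $P$, and which
plays the part of a coherator for Batanin's weak
$\omega$-categories~\cite{Bat98}; see also~\cite{Cis07}. As far as we know, it
has been answered only for strict structures. Cisinski and
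Maltsiniotis~\cite{CM11} proved that the theory $\Theta$ of strict
$\omega$-categories is a strict test category, and Ara~\cite{Ara12} did the same
for the theory $\widetilde\Theta$ of strict $\omega$-groupoids. Both proofs use
a \emph{d\'ecalage}, a kind of functorial cone whose functoriality rests on the
associativity and unit laws. In a coherator these laws hold only up to higher
cells. The point is not a terminal object, and it is not even evident that the
nerve of the category is contractible.

The purpose of this paper is to prove the conjecture. We show that all
coherators, and all the categories $\Theta_P$, are strict test categories. They
belong to a larger class of theories, which we call \emph{acyclic}, and we
determine exactly which acyclic theories are test categories. We also show that
restriction along any morphism between acyclic theories preserves the homotopy
type of every presheaf. No freeness hypothesis is needed, so that the theorems
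on $\Theta$ and $\widetilde\Theta$ appear as special cases.

The method has a parallel in van den Berg and Garner's proof that types are weak
$\omega$-groupoids~\cite{BG}. They study a globular object through the shifted
object formed by its homs, and they obtain a contractible operad by keeping only
those operations which preserve a given pointing. We take loosely analogous steps with the
theory itself. Among the operations between suspensions, we keep those which
preserve the two poles. These form a new theory, which is again acyclic and
which acts on the homs of every model of the old one. Since the class of
theories is closed under this construction, we can argue by induction for all of
them at once, gaining one degree of connectivity at each step.

The paper is organised as follows. Section~\ref{prep} recalls what we need about
globular theories and test categories. Section~\ref{main} proves the main
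result. After an informal account in Section~\ref{overview}, we isolate the
relevant properties of a theory in Section~\ref{axiomatic}, carry out the
induction in Section~\ref{pointed}, and draw the conclusion in
Section~\ref{test}. Section~\ref{cons} gives applications to the classifying
spaces of weak $\omega$-groupoids and weak $\omega$-categories.

Some related work should be mentioned. The conjecture treated here is distinct
from Grothendieck's homotopy hypothesis, which concerns the models of a
coherator rather than all presheaves on it. That hypothesis was reduced to a
statement about pushouts by Henry~\cite{Hen}, was proved in dimension three by
Henry and Lanari~\cite{HL}, and is proved for $\omega$-groupoids in the recent
preprint~\cite{OAI}. We use none of these results, and our theorem covers
theories, such as $\widetilde\Theta$, whose models do not account for all
homotopy types. The action of pole-preserving operations on homs was studied,
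for Leinster's operad, by Cottrell and Fujii~\cite{CF}. The recovery of a
classifying space from those of the homs is modelled on Segal's delooping
machine~\cite{Seg}, and on Berger's treatment of it through the wreath product
description of $\Theta$~\cite{Ber07}.

\section{Preparatory material}\label{prep}

\subsection{Globular theories}\label{theories}
A globular set $X$ consists of a set $X_0$ of objects and, for $x,y\in X_0$, a
globular set $X(x,y)$. A map $f\colon X\to Y$ is a \emph{trivial fibration} if,
coinductively, it is surjective on objects and each $X(x,y)\to Y(fx,fy)$ is a
trivial fibration. We call $X$ \emph{contractible} if $X\to1$ is a trivial
fibration. This says that $X$ has an object, and that each parallel pair of
cells has a \emph{filler}, that is, a cell from the first to the second.

Given globular sets $U_1,\dots,U_m$, where $m\geqslant0$, we write
$[m](U_1,\dots,U_m)$ for the globular set with objects $0,\dots,m$ whose hom
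from $i-1$ to $i$ is $U_i$, all other homs being empty. The \emph{suspension} of
$U$ is $\Sigma U=[1](U)$, and its two objects are its \emph{poles}. The discs
are $D_0=[0](\,)$ and $D_{k+1}=\Sigma D_k$, and we write
$\sigma,\tau\colon D_0\to D_1$ for the poles of $D_1$. The \emph{globular sums}
are the globular sets generated inductively by the constructions $[m]$. They
span a full subcategory $\Theta_0$ of the category $\GSet$ of globular sets. The
\emph{height} of a globular sum is the greatest dimension of its cells.

\begin{Defn}
Let $C$ be a category with an identity-on-objects functor $\Theta_0\to C$. A
presheaf of sets $X$ on $C$ is a \emph{model} if its restriction to $\Theta_0$
is isomorphic to $\GSet(-,Y)$ for some globular set $Y$. We call $C$ a
\emph{globular theory} if each representable presheaf $\ul T=C(-,T)$ is a model.
A \emph{morphism} of theories is a functor under $\Theta_0$.
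\end{Defn}

This is the usual requirement that $\Theta_0\to C$ preserve globular sums. The
globular set $Y$ has $X(D_k)$ as its set of $k$-cells, and we denote it also by
$X$. Finite products of models are models, and by the Yoneda lemma $\ul T$ is
the free model on the globular set $T$. We shall be concerned with two families
of examples.

The first comes from operads. Any monad $P$ on $\GSet$ gives a theory $\Theta_P$
with $\Theta_P(S,T)=\GSet(S,PT)$ and Kleisli composition. Each $P$-algebra $X$
gives a model $\GSet(-,X)$, and the free algebra $PT$ gives $\ul T$. The monad
$\TT$ for strict $\omega$-categories yields $\Theta$, and that for strict
$\omega$-groupoids yields $\widetilde\Theta$. A \emph{globular operad} is a
monad $P$ with a cartesian monad morphism $P\to\TT$. It is \emph{contractible}
if $P1\to\TT1$ is a trivial fibration. In that case so is each of its pullbacks
$PT\to\TT T$. We do not assume that $P$ is normalised.

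The second family consists of the coherators. A theory $C$ is
\emph{contractible} if each globular set $\ul T$ is contractible. It is
\emph{cellular} if it is the colimit of a sequence
$\Theta_0=C_0\to C_1\to\cdots$ in which $C_{i+1}$ is obtained by freely
adjoining fillers $D_{k+1}\to T$ to a set of parallel pairs
$D_k\rightrightarrows T$ of $C_i$. A \emph{coherator} is a theory which is
cellular and contractible~\cite{Mal10}. There is a second convention, used for
instance in~\cite{HL}, in which both conditions refer only to the
\emph{admissible} pairs, those for which $T$ has height at most $k+1$. We allow
either convention, as we may by the following lemma. It is known
(compare~\cite{Lan}), but we include a proof.

\begin{Lemma}\label{conventions}
A coherator in the second convention is a contractible theory.
\end{Lemma}
\begin{proof}
Let $\cosk_kX$ be the globular set which agrees with $X$ up to dimension $k$,
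and in which each parallel pair of dimension at least $k$ has exactly one
filler. If $X$ is a model then so is $\cosk_kX$, functorially in $X$ and in such
a way that $X\to\cosk_kX$ is a map of models. This follows by induction along
the sequence $(C_i)$. An adjoined operation of dimension at most $k$ has an
arity $T$ of height at most $k$, and so is inherited from $X$. One of higher
dimension is determined by its source and target.

Now suppose given parallel $k$-cells of $\ul T$. The iterated source inclusion
is a map $u\colon S\to T$ of globular sums which is bijective in dimensions at
most $k$, with $S$ of height at most $k+1$. The inverse of $u$ in those
dimensions defines a globular map $T\to\cosk_k\ul S$, and so a map of models
$v\colon\ul T\to\cosk_k\ul S$. The composites $v\ul u$ and $(\cosk_k\ul u)v$ are
the canonical maps, as one sees by restricting them to $S$ and to $T$. Hence
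$\ul u$ is bijective in dimensions at most $k$. Our cells therefore come from a
parallel pair in $\ul S$, which is admissible and so has a filler.
\end{proof}

\subsection{Test categories}\label{testprep}
We write $\Sp$ for the $\infty$-category of spaces, and all colimits of spaces
are homotopy colimits. For a small category $C$, we write $\widehat C$ for its
presheaves of sets and $\PSh(C)$ for its presheaves of spaces. Every object of
$\PSh(C)$ is a colimit of representables, and restriction to representables
identifies colimit-preserving functors on $\PSh(C)$ with arbitrary functors on
$C$~\cite[Theorem 5.1.5.6]{Lur}. We put
\[
\abs F=\colim_{C^\op}F .
\]
Thus $\abs-$ is the unique colimit-preserving functor $\PSh(C)\to\Sp$ which
takes representables to the point. For $F\in\widehat C$, the space $\abs F$ is
the homotopy type of the nerve of $C/F$~\cite{Tho79}. We call $F$
\emph{aspherical} if $\abs F$ is contractible, and call a map of presheaves a
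\emph{weak equivalence} if $\abs-$ inverts it.

The category $C$ is a \emph{weak test category} if the functor
$\widehat C\to\Cat$, $F\mapsto C/F$, and its right adjoint induce mutually
inverse equivalences of homotopy categories. It is a \emph{test category} if it
and all its slices are weak test categories. It is \emph{totally aspherical} if
the terminal presheaf and all products of two representables are aspherical. A
\emph{strict test category} is a totally aspherical test category. We shall use
only the following criterion, which is due to Grothendieck;
see~\cite[\S\S1.5--1.6]{Mal05}.

\begin{Prop}\label{criterion}
Let $\Omega$ be the subobject classifier of $\widehat C$. If $C$ is a test
category, then $\Omega$ is aspherical. If $C$ is totally aspherical and $\Omega$
is aspherical, then $C$ is a strict test category.
\end{Prop}

Finally, we fix our conventions on connectivity. For $r\geqslant-1$, a space is
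\emph{$r$-connected} if it is non-empty and has trivial $\pi_i$ for
$0\leqslant i\leqslant r$. Every space is $(-2)$-connected. A map is
\emph{$r$-connected} if all its homotopy fibres are; such a map is
$(r+1)$-connected in the classical indexing. We need two standard facts.
\begin{enumerate}[(C1)]
\item The $r$-connected maps are the left class of a factorisation system on
$\Sp$. In particular they are closed under colimits of arrows, and if $f$ and
$gf$ are $r$-connected then so is $g$~\cite[\S5.2.8]{Lur}.
\item If a map of simplicial spaces is an equivalence in degree $0$ and is
$r$-connected in every degree, then the induced map of colimits is
$(r+1)$-connected. This is a case of~\cite[Lemma 2.4]{ERW}.
\end{enumerate}

\section{The main result}\label{main}

\subsection{An overview of the proof}\label{overview}
Let $C$ be a coherator. The terminal presheaf and the products of representables
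are contractible models, so the main task is to show that $\abs X$ is
contractible for every contractible model $X$.

We should like to regard $X$ as a category enriched in its homs, and to compute
$\abs X$ as the colimit of a simplicial space with terms
\begin{equation}\label{bar}
\coprod_{x_0,\dots,x_m}\abs{X(x_0,x_1)}\times\dots\times\abs{X(x_{m-1},x_m)} .
\end{equation}
If the homs had $r$-connected classifying spaces, then (C2) would show $\abs X$
to be $(r+1)$-connected, and an induction would finish the proof. There are two
obstacles. The first is to say which theory is used to form $\abs{X(x,y)}$. The
second is that composition in $X$ is not a map of models
$X(x,y)\times X(y,z)\to X(x,z)$, and is not associative, so that~\eqref{bar} has
no evident face maps.

For the first, we use the theory $C_{+1}$ of pole-preserving operations. It is
contractible, but we have no reason to think it cellular. We therefore drop
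cellularity, and prove the statement for all contractible theories
simultaneously.

For the second, we do not construct face maps at all. The
expression~\eqref{bar} is the value at $X$ of a colimit-preserving functor $W_m$
on presheaves. There is a second colimit-preserving functor $K_m$, which sends a
representable to the set of $(m+1)$-tuples of its objects. The $K_m$ visibly
form a simplicial object, whose colimit is $\abs-$. There is a comparison map
$W_m\to K_m$, and its connectivity may be tested on representables. There its
fibres are products of classifying spaces of contractible models of $C_{+1}$,
which are just what the inductive hypothesis controls.

\subsection{An axiomatic framework}\label{axiomatic}
To treat operads together with coherators, we must allow some homs to be empty.
For objects $x,y$ of a globular set $X$, write $x\leqslant y$ if there is a
$1$-cell $x\to y$. When this relation is a preorder, we write $N(X_0)$ for its
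nerve.

\begin{Defn}
The \emph{acyclic} globular sets form the largest class such that, for each $X$
in the class,
\begin{enumerate}[(a)]
\item $\leqslant$ is a preorder on $X_0$, and $N(X_0)$ is weakly contractible;
\item $X(x,y)$ is in the class whenever $x\leqslant y$.
\end{enumerate}
A model is acyclic if its globular set is. A theory is \emph{acyclic} if all its
representable models are.
\end{Defn}

In any model $X$ of an acyclic theory, the relation $\leqslant$ is a preorder.
Indeed, an object of $X$ is classified by a map from the free model on $D_0$, a
composable pair by a map from the free model on $[2](D_0,D_0)$, and in these
free models $\leqslant$ is reflexive and transitive.

\begin{Lemma}\label{closure}
\begin{enumerate}[(i)]
\item Finite products of acyclic globular sets are acyclic.
\item If $f\colon X\to Y$ is a trivial fibration and $Y$ is acyclic, then $X$ is
acyclic. In particular, contractible globular sets are acyclic.
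\item For each globular sum $T$, the globular set $\TT T$ is acyclic.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first two parts are proved by coinduction. For (i), the preorder of a
product is the product of the preorders, and its homs are the products of the
homs. For (ii), $f$ is surjective on objects, and $x\leqslant y$ if and only if
$fx\leqslant fy$, so that the two preorders are equivalent. Moreover the maps on
homs are again trivial fibrations.

For (iii) we use induction on $T=[m](U_1,\dots,U_m)$. The objects of $\TT T$ are
$0,\dots,m$. Its hom from $i$ to $j$ is $\prod_{i<l\leqslant j}\TT U_l$ if
$i\leqslant j$, and is empty otherwise. So the preorder is the ordinal $[m]$,
and the non-empty homs are acyclic by (i).
\end{proof}

Acyclicity alone does not make a theory a test category, since it is satisfied
by the theory which has a single morphism between any two objects. We need one
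further condition.

\begin{Defn}
A theory $C$ is \emph{separated} if $\sigma\alpha\neq\tau\beta$ for all
$\alpha,\beta\in C(D_0,D_0)$.
\end{Defn}

\begin{Prop}\label{examples}
Every coherator is acyclic and separated. So is $\Theta_P$, for every
contractible globular operad $P$.
\end{Prop}
\begin{proof}
A coherator is a contractible theory, by definition or by
Lemma~\ref{conventions}, and so is acyclic by Lemma~\ref{closure}(ii). For
$\Theta_P$, apply Lemma~\ref{closure}(ii) and (iii) to the trivial fibrations
$PT\to\TT T$.

Let $\Ch$ be the theory with $\Ch(S,T)=\Set(S_0,T_0)$. It is contractible and
separated, and any theory with a morphism to a separated theory is separated. A
coherator maps to $\Ch$, since we may choose images for the adjoined fillers one
stage at a time. For operads we have $\Theta_P\to\Theta\to\Ch$.
\end{proof}

The theory $\widetilde\Theta$ is contractible by~\cite{Ara13}, and maps to
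$\Ch$, so it too is acyclic and separated.

\subsection{Pointed operations}\label{pointed}
We now construct the theory which acts on homs.

\begin{Defn}
Let $C$ be a globular theory. The category $C_{+1}$ has the globular sums as
objects. A morphism $U\to V$ is a morphism $\Sigma U\to\Sigma V$ of $C$ which
commutes with the two poles $D_0\to\Sigma U$ and $D_0\to\Sigma V$. Suspension
provides a functor $\Theta_0\to C_{+1}$.
\end{Defn}

\begin{Prop}\label{shift}
The category $C_{+1}$ is a globular theory, and each hom $X(x,y)$ of a model of
$C$ is a model of $C_{+1}$, naturally in $(X,x,y)$. If $C$ is acyclic or
contractible, then so is $C_{+1}$.
\end{Prop}
\begin{proof}
Send $U$ to the set of elements of $X(\Sigma U)$ which restrict to $x$ and $y$
at the poles. This is a presheaf on $C_{+1}$, and its restriction to $\Theta_0$
is $\GSet(-,X(x,y))$, so it is a model. On taking $X=\ul{\Sigma V}$, with $x$
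and $y$ its poles, we obtain the presheaf represented by $V$. Thus $C_{+1}$ is a
theory whose representables are the homs $\ul{\Sigma V}(0,1)$. These are
non-empty because $V$ has an object, and so they inherit acyclicity or
contractibility from $\ul{\Sigma V}$.
\end{proof}

Let $C$ be acyclic. The globular sum $[m](U_1,\dots,U_m)$ is obtained by gluing
$\Sigma U_1,\dots,\Sigma U_m$ end to end at their poles. This colimit is
preserved by $\Theta_0\to C$, because $C(S,T)=\GSet(S,\ul T)$. Pole-preserving
morphisms may therefore be glued, giving functors
\[
w_m\colon(C_{+1})^m\to C,\qquad (U_1,\dots,U_m)\mapsto[m](U_1,\dots,U_m).
\]
Here $w_0$ picks out $D_0$. We define $W_m\colon\PSh(C)\to\Sp$ by
$W_mF=\abs{w_m^*F}$. This functor preserves colimits. For a model $X$ we have
\[
X(w_m(U_1,\dots,U_m))\cong\coprod_{x_0\leqslant\dots\leqslant x_m}\
\prod_{i=1}^mX(x_{i-1},x_i)(U_i),
\]
naturally in the $U_i$. Since products of spaces preserve colimits in each
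variable, it follows that
\begin{equation}\label{W}
W_mX\simeq\coprod_{x_0\leqslant\dots\leqslant x_m}\
\prod_{i=1}^m\abs{X(x_{i-1},x_i)},
\end{equation}
where each hom is regarded as a presheaf on $C_{+1}$. We write
$\varepsilon_X\colon W_mX\to N_m(X_0)$ for the projection to the indexing set.
It is natural in the model $X$.

Next, let $K$ be the colimit-preserving functor from $\PSh(C)$ to simplicial
spaces which extends $T\mapsto N(\ul T_0)$. Each $N(\ul T_0)$ is weakly
contractible, and so the characterisation of $\abs-$ gives a natural equivalence
\begin{equation}\label{K}
\abs F\simeq\colim_{[m]\in\Delta^\op}K_mF .
\end{equation}
The maps $\varepsilon_{\ul T}$ extend uniquely to natural transformations
$\gamma\colon W_m\to K_m$. A model $X$ is the colimit of the representables over
$C/X$, and so the maps $N(\ul T_0)\to N(X_0)$ induced by its elements assemble
to a simplicial map $\delta_X\colon KX\to N(X_0)$. By the naturality of
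$\varepsilon$, we have a factorisation
\begin{equation}\label{factor}
\varepsilon_X\colon\ W_mX\xrightarrow{\ \gamma_X\ }K_mX
\xrightarrow{\ \delta_X\ }N_m(X_0).
\end{equation}
When $m=0$, the map $\varepsilon_X$ is the identity of $X(D_0)$. So in this
degree $\gamma$ is an equivalence on representables, hence everywhere, and
$\delta_X$ is an equivalence too.

\begin{Thm}\label{aspherical}
Every acyclic model of an acyclic theory is aspherical.
\end{Thm}
\begin{proof}
We show by induction on $r\geqslant-2$ that $\abs X$ is $r$-connected for every
acyclic theory $C$ and every acyclic model $X$ of $C$. For $r=-2$ there is
nothing to prove. Assume the statement for $r$, and fix $C$.

Let $Y$ be any acyclic model of $C$. By Proposition~\ref{shift}, its non-empty
homs are acyclic models of the acyclic theory $C_{+1}$. By~\eqref{W} and the
inductive hypothesis, the fibres of $\varepsilon_Y$ are finite products of
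$r$-connected spaces. So $\varepsilon_Y$ is $r$-connected for every $m$.

This applies in particular to the representables, on which $\gamma$ agrees with
$\varepsilon$. Since $W_m$ and $K_m$ preserve colimits, it follows from (C1)
that $\gamma_F$ is $r$-connected for every presheaf $F$.

Now let $X$ be an acyclic model. In~\eqref{factor}, both $\gamma_X$ and
$\varepsilon_X$ are $r$-connected, and hence so is $\delta_X$, by (C1). Thus
$\delta_X$ is a map of simplicial spaces which is $r$-connected in every degree
and is an equivalence in degree $0$. By (C2) and~\eqref{K}, the induced map from
$\abs X$ to the realisation of $N(X_0)$ is $(r+1)$-connected. Its target is
contractible, so $\abs X$ is $(r+1)$-connected.
\end{proof}

\subsection{Coherators are test categories}\label{test}
We first record two immediate consequences of Theorem~\ref{aspherical}.

\begin{Cor}\label{products}
An acyclic theory $C$ is totally aspherical, and
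$\abs-\colon\PSh(C)\to\Sp$ preserves finite products.
\end{Cor}
\begin{proof}
Finite products of representables are acyclic models by
Lemma~\ref{closure}(i), and so are aspherical. The map
$\abs{F\times G}\to\abs F\times\abs G$ is thus an equivalence for representable
$F$ and $G$, and both sides preserve colimits in each variable.
\end{proof}

\begin{Cor}\label{change}
If $u\colon C\to C'$ is a morphism of acyclic theories, then the canonical map
$\abs{u^*F}\to\abs F$ is an equivalence for every $F\in\PSh(C')$.
\end{Cor}
\begin{proof}
Both sides preserve colimits, so we may take $F$ to be representable. Then
$u^*F$ is a model of $C$ with the same globular set as $F$. It is therefore
acyclic, and so aspherical.
\end{proof}

In Grothendieck's terminology, $u$ is an aspherical functor. In particular this
holds for $\Theta_P\to\Theta$, and for any morphism between coherators.

\begin{Thm}\label{iff}
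For an acyclic theory $C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $C$ is a strict test category;
\item $C$ is a test category;
\item $C$ is separated.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition~\ref{criterion} and Corollary~\ref{products}, it suffices to show
that $\Omega$ is aspherical if and only if $C$ is separated.

Suppose that $C$ is separated. Let $\chi\colon\ul{D_1}\to\Omega$ classify the
sieve generated by $\sigma$, so that $\chi\sigma$ is constantly true. If
$\sigma a=\tau b$ for some $a,b\colon T\to D_0$, then precomposition with any
$D_0\to T$ would contradict separatedness. Hence $\chi\tau$ is constantly false.
Consider the map
\[
\ul{D_1}\times\Omega\to\Omega,\qquad(t,R)\mapsto\chi(t)\wedge R .
\]
Its restriction along $\sigma$ is the projection
$\ul{D_0}\times\Omega\to\Omega$, and its restriction along $\tau$ factors
through the terminal presheaf. Now $\abs-$ preserves finite products and takes
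$\ul{D_0}$ and $\ul{D_1}$ to the point. So the identity of $\abs\Omega$ is
homotopic to a constant map, and $\Omega$ is aspherical.

Suppose instead that $\sigma\alpha=\tau\beta$. Let $x,y\colon D_0\to T$ be
objects of $\ul T$. If $x\leqslant y$, then $x\alpha=y\beta$. Since also
$y\leqslant y$, we obtain $x\alpha=y\alpha$. The preorder on $\ul T_0$ is
connected, so the morphism $c_T=x\alpha$ is independent of $x$. It follows that
$fc_S=c_T$ for every $f\colon S\to T$. Hence a sieve on $T$ is non-empty if and
only if it contains $c_T$, and non-empty sieves are stable under pullback. Thus
$\Omega$ is the coproduct of the presheaf of empty sieves and the presheaf of
non-empty sieves, and $\abs\Omega$ is disconnected.
\end{proof}

Combining this with Proposition~\ref{examples}, we reach our main result.

\begin{Thm}\label{mainthm}
Every coherator is a strict test category. For every contractible globular
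operad $P$, the category $\Theta_P$ is a strict test category.
\end{Thm}

By Cisinski's theorem on test categories~\cite{Cis06}, the presheaves on any of
these categories carry a model structure presenting $\Sp$, whose cofibrations
are the monomorphisms and whose weak equivalences are those of
Section~\ref{testprep}.

\begin{Rk}
Finite-dimensional theories are covered as well. For $n\geqslant1$, let $t$ be
the functor from globular sets to $n$-globular sets which identifies $n$-cells
joined by an $(n+1)$-cell and discards all higher cells. Its right adjoint $t^*$
extends an $n$-globular set by identities. If $C$ is an $n$-truncated theory in
the sense of~\cite{HL}, then $(S,T)\mapsto C(tS,tT)$ is a globular theory,
equivalent to $C$ as a category, whose representables are the $t^*\ul{tT}$.
Theorem~\ref{iff} applies to $C$ whenever these are acyclic.
\end{Rk}

\section{Classifying spaces}\label{cons}

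\subsection{Weak $\omega$-groupoids}
We can now justify the formula with which Section~\ref{overview} began. Let $C$
be an acyclic theory. Choose a $1$-cell $0\to0$ in the free model on $D_0$, and
a $1$-cell $0\to2$ in the free model on $[2](D_0,D_0)$. These provide identities
$1_x$ and composites $g\circ f$ in every model $X$. We write $\pi_0X$ for the
set of components of the preorder on $X_0$.

\begin{Prop}\label{segal}
For any model $X$, the simplicial space $KX$ is a Segal space with set of
objects $X_0$, mapping spaces $\abs{X(x,y)}$, and colimit $\abs X$. We have
$\pi_0\abs X\cong\pi_0X$. The homotopy category $hX$ of $KX$ has hom-sets
$\pi_0X(x,y)$, with identities and composites induced by the chosen operations.
\end{Prop}
\begin{proof}
By Theorem~\ref{aspherical} and~\eqref{W}, the map $\gamma$ is an equivalence on
representables, and so everywhere. The inclusion
$\Sigma U_i\to w_m(U_1,\dots,U_m)$ induces a transformation $W_m\to W_1$. Under
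$\gamma$ it corresponds to the $i$th edge map $K_m\to K_1$, as we may check on
representables, where both functors take discrete values. The first assertion
now follows from~\eqref{W} and~\eqref{K}.

The image of $K_1X\to X_0\times X_0$ is the relation $\leqslant$, whence
$\pi_0\abs X\cong\pi_0X$. Applied to the homs, this identifies the hom-sets of
$hX$. By naturality, it suffices to check the claim about identities and
composites in the two free models above. There the relevant hom is acyclic, and
so has only one component.
\end{proof}

We call $X$ a \emph{weak $\omega$-groupoid} if, coinductively, $hX$ is a
groupoid and each hom of $X$ is a weak $\omega$-groupoid for $C_{+1}$. Every
model of a contractible theory is of this kind, since $\ul{D_1}$ contains an
inverse for its generator, and $C_{+1}$ is again contractible. So are the
algebras for a contractible operad in which every cell has a dual, which are the
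weak $\omega$-groupoids of~\cite{BG}. The homotopy groups are defined as usual
by
\[
\pi_1(X,x)=\Aut_{hX}(x),\qquad\pi_{n+1}(X,x)=\pi_n(X(x,x),1_x).
\]

\begin{Thm}\label{groups}
For a weak $\omega$-groupoid $X$ over any acyclic theory, there are natural
isomorphisms $\pi_n(X,x)\cong\pi_n(\abs X,x)$. Consequently a map of weak
$\omega$-groupoids induces isomorphisms on $\pi_0$ and on all homotopy groups if
and only if it is a weak equivalence of presheaves.
\end{Thm}
\begin{proof}
A Segal space whose homotopy category is a groupoid is a groupoid object, and
groupoid objects in $\Sp$ are effective~\cite[\S6.1.3]{Lur}. So by
Proposition~\ref{segal}, $\abs{X(x,y)}$ is the space of paths from $x$ to $y$ in
$\abs X$, with composition corresponding to concatenation. This settles the case
$n=1$. The constant path at $x$ and the object $1_x$ both come from points of
the contractible space $\abs{\ul{D_0}(0,0)}$, and so are joined by a path
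natural in $(X,x)$. Hence
$\pi_{n+1}(\abs X,x)\cong\pi_n(\abs{X(x,x)},1_x)$, and we conclude by induction
on $n$, for all acyclic theories at once. The last assertion follows because
$\pi_0\abs X\cong\pi_0X$.
\end{proof}

This applies, for example, to the weak $\omega$-groupoid of closed terms in the
tower of identity types over a type~\cite{BG}, whose operad is not assumed to be
free.

Now let $C$ be a coherator, and let $\Top$ be the category of compactly
generated spaces. The realisation of globular sums as unions of discs extends,
by a choice of fillers, to a functor $r\colon C\to\Top$. Grothendieck's
fundamental $\omega$-groupoid of a space $Z$ is the model
$\Pi Z=\Top(r-,Z)$~\cite{Mal10}. Cisinski~\cite{Cis07} showed that a homotopy
type can be recovered from its fundamental $\omega$-groupoid in Batanin's sense.
In our setting, it is recovered by the category of elements.

\begin{Prop}
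There is a natural equivalence $\abs{\Pi Z}\simeq\Sing Z$. Thus
$\Pi\colon\Top\to\widehat C$ induces an equivalence of homotopy theories,
inverse to $\abs-$.
\end{Prop}
\begin{proof}
The model $\Pi[0,1]$ is contractible, and so aspherical. Since $\Pi$ and $\abs-$
preserve finite products, their composite inverts homotopy equivalences. Hence
the simplicial space $[m]\mapsto\abs{\Pi(Z^{\Delta^m})}$ is essentially
constant, with colimit $\abs{\Pi Z}$. On the other hand, the colimit in
$\PSh(C)$ of the $\Pi(Z^{\Delta^m})$ is the presheaf $T\mapsto\Sing(Z^{rT})$.
Each $rT$ is contractible, so the inclusion of constant maps identifies this
with the constant presheaf at $\Sing Z$. Its image under $\abs-$ is
$\Sing Z\times\abs1\simeq\Sing Z$. The second assertion follows from
Theorem~\ref{mainthm}.
\end{proof}

\subsection{Weak $\omega$-categories}
Let $P$ be a contractible globular operad. We regard $P$-algebras as presheaves
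on $\Theta_P$, and ask whether they already account for all homotopy types.
Berger~\cite{Ber02} states an equivalence of homotopy categories of this kind,
with weak equivalences defined through a geometric realisation. For $P=\TT$ and
the weak equivalences used here, the answer is given by Gagna's
theorem~\cite{Gag} together with the comparison of nerves in~\cite{AM}. We give
an independent argument for arbitrary $P$, adapting Thomason's homotopy colimit
theorem~\cite{Tho79}.

A small category $J$ is a strict $\omega$-category with only identity cells
above dimension one, and so is a $P$-algebra. As a presheaf, it is the
restriction of the simplicial nerve of $J$ along the functor
$\pi\colon\Theta_P\to\Delta$ which sends $[m](U_1,\dots,U_m)$ to $[m]$. Each
ordinal is an acyclic model. So the colimit-preserving functor $\abs{\pi^*-}$
takes representables to the point, and $\abs J$ is naturally the usual
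classifying space of $J$.

Let $G\colon J\to\Alg_P$ be a functor, and write $f_*$ for $G(f)$. We define a
globular set $\el G$. Its objects are the pairs $(j,x)$ with $x$ an object of
$Gj$, and its homs are
\[
\el G\bigl((j,x),(j',x')\bigr)=\coprod_{f\colon j\to j'}Gj'(f_*x,x').
\]
To make this a $P$-algebra, recall that an $n$-cell of $PY$ is given by an
$n$-dimensional operation $\theta$, of some arity $T\in\Theta_0$, together with
a map $\xi\colon T\to Y$. A map $\xi\colon[m](U_1,\dots,U_m)\to\el G$ lies over
a string $j_0\to\dots\to j_m$. Pushing all its cells forward gives a map $\xi'$
into $Gj_m$. If $n=0$, we put $\theta(j,x)=(j,\theta x)$. If $n>0$, we let
$\theta(\xi)$ be the cell $\theta(\xi')$, lying over the composite
$j_0\to j_m$. Its $0$-source is the result of applying the $0$-source of
$\theta$ to $\xi(0)$. This is well defined because each $f_*$ is an algebra map.
The unit axiom is clear. The associativity axiom holds because each side is
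computed by pushing all cells forward to the last algebra of the string and
composing there.

For the constant functor at the terminal algebra we have $\el1=J$. Any cocone
from $G$ to an algebra $X$ induces an algebra map $\el G\to X$. In particular,
writing $G_j$ for the restriction of $G$ to $J/j$, we have maps
\[
Gj\longleftarrow\el G_j\longrightarrow\el G ,
\]
natural in $j$ and in $G$.

\begin{Lemma}\label{thomason}
These maps induce equivalences
\[
\colim_{j\in J}\abs{Gj}\xleftarrow{\ \simeq\ }\colim_{j\in J}\abs{\el G_j}
\xrightarrow{\ \simeq\ }\abs{\el G}.
\]
\end{Lemma}
\begin{proof}
A map $T\to\el G_j$ is a map $T\to\el G$, lying over some string
$j_0\to\dots\to j_m$, together with an element of $J(j_m,j)$. The colimit of
$J(j_m,-)$ is contractible. So $\el G$ is the colimit of the $\el G_j$ in
$\PSh(\Theta_P)$, which gives the right-hand equivalence.

For the left-hand one, it suffices to show that $\kappa\colon\el G\to Ge$ is a
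weak equivalence whenever $J$ has a terminal object $e$. The inclusion
$i\colon Ge\to\el G$ satisfies $\kappa i=\id$. Define
$H\colon[1]\times\el G\to\el G$ to be the identity over $0$, and $i\kappa$ over
$1$. Over the arrow $0\to1$, let $H$ send a cell $g$ with $0$-source $(j,x)$ to
the cell $\kappa g$, with $0$-source $(j,x)$ and lying over $j\to e$. Then $H$
is an algebra map. Indeed, on a diagram whose last object lies over $0$, it acts
as the identity. On any other diagram, composing before or after applying $H$
gives the composite in $Ge$ of its image under $\kappa$, with the same
$0$-source. Since $\abs-$ preserves products and $[1]$ is aspherical, $H$ shows
that $\abs{i\kappa}$ is homotopic to the identity.
\end{proof}

\begin{Thm}
For every contractible globular operad $P$, the functor $\abs-$ exhibits $\Sp$
as the $\infty$-categorical localisation of $\Alg_P$ at the weak equivalences.
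\end{Thm}
\begin{proof}
For an algebra $X$, let $G_X\colon\Theta_P/X\to\Alg_P$ send $T\to X$ to the free
algebra $PT$. The evident cocone, and the map $G_X\to1$, give algebra maps
\[
X\longleftarrow\el G_X\longrightarrow\Theta_P/X ,
\]
natural in $X$. Both are weak equivalences by Lemma~\ref{thomason}. For the
first, this is because the presheaf $X$ is the colimit of the representables
$PT$ over $\Theta_P/X$. For the second, it is because each $PT\to1$ is a weak
equivalence.

The inclusion $\iota\colon\Cat\to\Alg_P$ and the functor
$X\mapsto\Theta_P/X$ both preserve weak equivalences, and we have just shown
that on localisations the second is a right inverse to the first. The composite
of $\iota$ with $\abs-$ is the classifying space functor, which induces an
equivalence from the localisation of $\Cat$ to $\Sp$~\cite{Tho80}. So $\iota$
has a left inverse on localisations as well. It therefore induces an
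equivalence, and hence so does $\abs-$.
\end{proof}

\end{document}
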